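\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sing}{SS}

\newtheorem{theorem}{Theorem}[section]
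\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-rigid components and parabolic induction]{Generic extensions and parabolic induction for non-rigid components of Lusztig's nilpotent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapid and M\'inguez conjectured that the representation of a $p$-adic general linear group attached to the generic extension of two irreducible components of nilpotent varieties embeds in the corresponding induced representation. Droschl proved this when one of the components is rigid. We prove it when one of them is tame. Tame components include the rigid ones, Leclerc's imaginary component, and all components of type $A_5$. We also prove it for every strongly commuting pair, and we show that a tame component is rigid if its representation is $\square$-irreducible. The conjecture remains open in general.
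\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$, and write $\times$ for normalized parabolic induction of complex smooth representations of the groups $\GL_m(F)$, $m\ge0$. Zelevinsky's classification attaches an irreducible representation $\pi(C)$ to each irreducible component $C$ of a nilpotent variety of type $A$. The points of these varieties are modules over the preprojective algebra $\Pi$. Aizenbud and Lapid \cite{AL} showed that the generic extensions of a module in $C_1$ by a module in $C_2$ fill out another component $C_1*C_2$. Following Geiss and Schr\"oer \cite{GS}, Lapid and M\'inguez conjectured \cite[Conjecture 5.1]{LM} that
\begin{equation}\label{eq:conj}
\pi(C_1*C_2)\hookrightarrow\pi(C_1)\times\pi(C_2)\quad\text{for all }C_1,C_2.
\end{equation}
They call $C$ \emph{good} if \eqref{eq:conj} holds whenever $C_1=C$ or $C_2=C$. A companion conjecture \cite[Conjecture 3.4.C]{LM} reads
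\begin{equation}\label{eq:GSR}
\pi(C)\times\pi(C)\text{ is irreducible}\iff C\text{ is rigid}.
\end{equation}
Here rigid means that $C$ has an open orbit. The condition on the left is called $\square$-irreducibility of $\pi(C)$.

The main theorem of \cite{LM} is that rigid components with a regular multisegment are good. This was extended to multiplicity free multisegments in \cite{LM26}, where \eqref{eq:GSR} is also proved for them. Very recently Droschl \cite{Dro} showed that every rigid component is good and gives a $\square$-irreducible representation. All these results need a rigid factor. It is pointed out in \cite[\S5]{LM} that no non-rigid component was known to be good, and as far as we know this has not changed.

We prove that all \emph{tame} components are good and satisfy \eqref{eq:GSR} (Theorem \ref{thm:main}). Roughly, $C$ is tame if it is a direct sum of components in each of which non-isomorphic modules in general position have no extensions. Rigid components are tame, and so are Leclerc's component \cite{Lec} and every component supported on five consecutive vertices. In particular, \eqref{eq:conj} and \eqref{eq:GSR} hold in full for $A_5$, the first type in which non-rigid components occur. With no hypothesis on the individual factors, we prove \eqref{eq:conj} whenever $C_1*C_2$ corresponds to the sum of the two multisegments, and hence for all strongly commuting pairs (Theorem \ref{thm:sum}). We also show that \eqref{eq:conj} implies the open direction of \eqref{eq:GSR}. We do not prove \eqref{eq:conj} for arbitrary pairs.

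The strategy is Droschl's. From \cite{Dro} we take the use of vanishing cycles together with hyperbolic restriction, the passage to a large multiple of $C$, a codimension two argument, and the role of cancellation. Rigidity enters his proof in three places, and each needs a substitute.
\begin{enumerate}
\item The group $\GL_k$ acts on $x^{\oplus k}$ and makes a certain local system constant. We use $k$ independent modules and a Morse--Bott computation instead.
\item A rigid component lies in the singular support of only one simple perverse sheaf. This fails for tame components, by the example of Kashiwara and Saito \cite{KS97}. We remove the unwanted sheaves by a symmetry argument.
\item Rigid components can be cancelled from $*$-products. The non-rigid case was left open in \cite[\S5]{AL}. We prove cancellation for tame components.
\end{enumerate}

The paper is arranged as follows. After the preliminaries of \S\ref{sec:prel}, tame components and the main results are presented in \S\ref{sec:tame}. Cancellation is the subject of \S\ref{sec:cancel}. In \S\ref{sec:micro} we study the leading term of a product by means of characteristic cycles and prove Theorem \ref{thm:sum}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof}. In \S\ref{sec:odds} we say what remains open and give a counterexample to the last conjecture of \cite{LM}.

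\section{Type \texorpdfstring{$A_n$}{An}}\label{sec:prel}

\subsection{}
We work over $\C$ with the quiver $Q\colon1\to2\to\dots\to n$, whose Euler form is
\[
\langle\bd,\be\rangle=\sum_i\bd(i)\be(i)-\sum_i\bd(i)\be(i+1).
\]
For a graded vector space $V$ let $R(V)$ be the space of representations of $Q$ on $V$, and let $G_V=\prod\GL(V_i)$. The variety $\Lambda(V)\subset T^*R(V)$ of $\Pi$-module structures on $V$ is the union of the conormal bundles of the $G_V$-orbits. Let $\Comp$ be the set of irreducible components of all the $\Lambda(V)$.

A multisegment $\m$ determines a component $C=\lambda(\m)$, and $\pi(C)$ is Zelevinsky's $Z(\m)$. We write $M_C$ for the corresponding representation of $Q$, $O_C$ for its orbit, and $C^\circ$ for the conormal bundle of $O_C$. Thus $C^\circ$ is smooth and open in $C$. We put $\lambda(\m)+\lambda(\n)=\lambda(\m+\n)$ and $k\lambda(\m)=\lambda(k\m)$.

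Let $N$ be the sum of the indecomposable representations of $Q$, and set
\[
\hgt C=\dim\Hom_Q(M_C,N).
\]
The function $\dim\Hom_Q(\cdot,N')$ is upper semicontinuous for each $N'$, and these functions separate isomorphism classes. Hence
\begin{equation}\label{eq:ht}
O_C\subset\overline{O_B}\implies\hgt B\le\hgt C,\text{ with equality only if }B=C.
\end{equation}

Unless stated otherwise, $\Hom$ and $\Ext^1$ are taken over $\Pi$. Their generic dimensions on $C_1\times C_2$ are denoted by $\hom(C_1,C_2)$ and $\ext^1(C_1,C_2)$. We say that $C_1$ and $C_2$ \emph{commute} if $\ext^1(C_1,C_2)=0$; this is the strong commutativity of \cite{AL}. As in \cite{LS}, a component that commutes with itself is called \emph{pseudorigid}. We use the following facts from \cite[\S\S2--4, \S9 and Corollary 7.4]{AL}.
\begin{enumerate}
\item If $x_i$ has graded dimension $\bd_i$, then $\dim\Ext^1(x_1,x_2)$ equals
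\begin{equation}\label{eq:CB}
\dim\Hom(x_1,x_2)+\dim\Hom(x_2,x_1)-\langle\bd_1,\bd_2\rangle-\langle\bd_2,\bd_1\rangle .
\end{equation}
The orbit of $x$ has codimension $\frac12\dim\Ext^1(x,x)$ in $\Lambda(V)$.
\item If $C_1$ and $C_2$ commute, then $C_1*C_2=C_2*C_1=C_1+C_2$. This component is the closure $C_1\oplus C_2$ of the set of direct sums.
\item If $C_2$ commutes with $C_1$ or with $C_3$, then
\begin{equation}\label{eq:assoc}
(C_1*C_2)*C_3=C_1*(C_2*C_3).
\end{equation}
\end{enumerate}

\subsection{}\label{sec:ext}
Let $V=V^1\oplus V^2$, where $V^i$ has graded dimension $\bd_i$. Write
\[
R(V)=R^0\oplus R^+\oplus R^-,
\]
where $R^0=R(V^1)\times R(V^2)$, and $R^+$ (resp., $R^-$) consists of maps $V^1\to V^2$ (resp., $V^2\to V^1$). Put $r_\pm=\dim R^\pm$ and $s=\sum_i\bd_1(i)\bd_2(i)$, so that $\langle\bd_1,\bd_2\rangle=s-r_+$.

A point of $T^*R(V)$ is \emph{triangular} if it preserves $V^2$. The triangular modules with quotient $x_1$ and submodule $x_2$ form a linear subspace $E(x_1,x_2)$ of $R^+\oplus(R^-)^*$, the space of cocycles. By \eqref{eq:CB},
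\begin{equation}\label{eq:dimE}
\dim E(x_1,x_2)=r_++r_--s+\dim\Hom(x_2,x_1).
\end{equation}

Let $S(C_1,C_2)$ be the set of pairs $(x_1,x_2)$ such that $x_i\in C_i^\circ$, $x_i$ lies in no other component, and $\dim\Ext^1(x_1,x_2)=\ext^1(C_1,C_2)$. It is open in $\Lambda(V^1)\times\Lambda(V^2)$. Over it, the spaces $E(x_1,x_2)$ form a vector bundle $\cE(C_1,C_2)$, and
\begin{equation}\label{eq:dimcE}
\dim\cE(C_1,C_2)=\dim\Lambda(V)-s+\hom(C_2,C_1).
\end{equation}
By \cite[Theorem 3.1]{AL}, $G_V\cdot\cE(C_1,C_2)$ is dense in $C_1*C_2$. We call $(x_1,x_2)\in S(C_1,C_2)$ a \emph{general pair} if $E(x_1,x_2)$ contains a point of $(C_1*C_2)^\circ$ that lies in no other component. The general pairs form a dense open subset of $C_1\times C_2$.

\section{Tame components}\label{sec:tame}

\begin{definition}
A component $C$ is \emph{separated} if it has a dense open $G_V$-stable subset $U$ such that $\Ext^1(x,x')=0$ for all non-isomorphic $x,x'\in U$. It is \emph{tame} if it is a direct sum of pairwise commuting separated components.
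\end{definition}

A rigid component is separated: take for $U$ the open orbit. A separated component, rigid or not, is pseudorigid. Hence every tame component is pseudorigid.

\begin{example}\label{ex:Lec}
Let $\m$ be one of the multisegments
\[
[4,5]+[2,4]+[3,3]+[1,2],\qquad[4,6]+[3,7]+[2,4]+[1,5].
\]
The first is Leclerc's. Neither gives a rigid component \cite[Example 2.3 and Theorem 6.4]{LM}, but both give separated ones.

To see this, recall from \cite[\S9]{AL} and \cite[\S2.3]{LM} the linear maps
\[
\cT_{x;x'}\colon\Hom_Q(x,x')\to\Ext_Q^1(x',x)^*.
\]
The space $\Ext^1(x,x')$ vanishes if and only if $\cT_{x;x'}$ and $\cT_{x';x}$ are onto. In both examples the relation ``precedes'' forms a cycle of length four, so a module has four coordinates. Where they are nonzero, the diagonal torus of $\operatorname{Aut}_Q(M_Q(\m))$ has a single invariant $\chi$, and modules with the same value of $\chi$ are isomorphic. On diagonal endomorphisms $\cT_{x;x'}$ is a $4\times4$ matrix whose determinant is a nonzero multiple of $\chi(x)-\chi(x')$.
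\end{example}

\begin{lemma}\label{lem:A5}
Every component supported on five consecutive vertices is tame.
\end{lemma}

\begin{proof}
We may take $n=5$. Then $\Pi$ has tame representation type (see \cite{GLS}). By \cite{CBS}, every component is a direct sum of pairwise commuting components whose generic modules are indecomposable. Let $C$ be such a summand, and assume that it is not rigid.

We use the main theorem of \cite{BDZZ} in the following form. Over a tame algebra, all but finitely many indecomposables of a given dimension lie in finitely many one-parameter families, and $\dim\Hom(x,x')$ is constant on the pairs of non-isomorphic members of one family. One of these families fills a dense open subset $U$ of $C$. Therefore $\dim\Ext^1(x,x')=\ext^1(C,C)$ for non-isomorphic $x,x'\in U$, and $\dim\Ext^1(x,x)=2$ for generic $x$.

Now $\hom(C,C)<\dim\End(x)$, since otherwise the identity of $x$ would deform to isomorphisms with all nearby modules of $C$. By \eqref{eq:CB} we get $\ext^1(C,C)=0$.
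\end{proof}

Here is the main result.

\begin{theorem}\label{thm:main}
Let $C$ be a tame component.
\begin{enumerate}
\item For every $D\in\Comp$,
\[
\pi(C*D)\hookrightarrow\pi(C)\times\pi(D)\quad\text{and}\quad\pi(D*C)\hookrightarrow\pi(D)\times\pi(C).
\]
\item $\pi(C)$ is $\square$-irreducible if and only if $C$ is rigid.
\end{enumerate}
\end{theorem}

The ``if'' part of the second assertion is \cite[Theorem 1]{Dro}.

\begin{corollary}
For any $n$, \eqref{eq:conj} holds if $C_1$ or $C_2$ is supported on five consecutive vertices. In particular, \eqref{eq:conj} and \eqref{eq:GSR} are true for $n\le5$.
\end{corollary}

The next result needs no assumption on the factors separately.

\begin{theorem}\label{thm:sum}
If $C_1*C_2=C_1+C_2$, then \eqref{eq:conj} holds. This applies in particular whenever $C_1$ and $C_2$ commute.
\end{theorem}

This is the first assertion of \cite[Lemma 5.3]{LM}, which was conditional on \eqref{eq:conj}.

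\section{Cancellation}\label{sec:cancel}

We first show how to recognize a generic extension by its dimension.

\begin{lemma}\label{lem:recog}
Let $\cY$ be an irreducible constructible $G_V$-stable set of pairs $(y,w)$, where $y\in\Lambda(V)$ and $w$ is a submodule of $y$. Suppose that $\cY$ dominates a component $D$, and that the generic fiber has dimension at least the generic value $h$ of $\dim\Hom(w,y/w)$ on $\cY$. Then the modules isomorphic to the quotients $y/w$, resp.\ to the submodules $w$, are dense in components $C_1$, resp.\ $C_2$, and $D=C_1*C_2$.
\end{lemma}

\begin{proof}
The pairs with $w=V^2$ form an irreducible set $\cY_0$ of triangular modules. Its dimension is $\dim\cY-s\ge\dim\Lambda(V)+h-s$. By \eqref{eq:dimE}, its image in $\Lambda(V^1)\times\Lambda(V^2)$ has dimension at least $\dim R^0$. So the image is dense in a product $C_1\times C_2$ of components. By \eqref{eq:dimcE}, $\cY_0$ and $\cE(C_1,C_2)$ have the same closure.
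\end{proof}

\begin{proposition}\label{prop:cancel}
If $C$ is tame and $C*D=C*D'$, then $D=D'$.
\end{proposition}

\begin{proof}
By \eqref{eq:assoc} we may assume that $C$ is separated. Let $U$ be as in the definition. Choose a projective module $P$ that surjects onto $x\oplus x'$ for all $x,x'\in C$. Its component commutes with every component. By \eqref{eq:assoc} we may add it to both $D$ and $D'$. Then a generic module in $B=C*D=C*D'$ has $P$ as a direct summand.

Let $\cX$ be the variety of pairs $(e,y)$, where $e\in B$ and $y$ is a submodule of $e$, such that $(e/y,y)\in S(C,D)$ and $e/y\in U$. It is smooth and irreducible, and by \eqref{eq:dimcE} it has dimension $\dim B+\hom(D,C)$. Define $\cX'$ in the same way, using $D'$. Choose a smooth dense open $G_V$-stable subset $B'\subset B$ over which $\cX$ and $\cX'$ are smooth and surjective, and whose points have $P$ as a summand.

Take $e\in B'$, $(e,y)\in\cX$ and $(e,y')\in\cX'$. Put $x=e/y$ and $x'=e/y'$. The surjections $\varphi\colon e\to x$ with $(e,\Ker\varphi)\in\cX$ form a nonempty open subset of the vector space $\Hom(e,x)$. The same holds for $x'$ and $\cX'$. If $x\simeq x'$, then these two open sets meet, and so $D=D'$.

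Otherwise $\Ext^1(x,x')=\Ext^1(x',x)=0$. A generic map $e\to x\oplus x'$ is onto, because of the summand $P$. We may therefore choose $y$ and $y'$ so that $y+y'=e$. Let $\cW$ be the irreducible component of $\cX\times_{B'}\cX'$ through $(e,y,y')$. It dominates $\cX$ with fibers of dimension $\hom(D',C)$, and it dominates $\cX'$ as well.

From now on let $(e,y,y')$ be generic in $\cW$, and put $w=y\cap y'$. We still have $y+y'=e$ and $\Ext^1(x,x')=\Ext^1(x',x)=0$. Hence $y/w\simeq x'$ and $y'/w\simeq x$, and the sequence
\begin{equation}\label{eq:exch}
0\to\Hom(x,x')\to\Hom(y',x')\to\Hom(w,x')\to0
\end{equation}
is exact.

Fix $(e,y)$ and let $y'$ vary. It moves in a family of dimension $\hom(D',C)=\dim\Hom(y',x')$. For a given $w$, the module $y'/w$ is a complement to $y/w$ in $e/w$, and such complements form a torsor under $\Hom(x,x')$. By \eqref{eq:exch}, $w$ moves in a family of submodules of $y$ of dimension at least $\dim\Hom(w,x')$.

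Lemma \ref{lem:recog} therefore applies to the pairs isomorphic to $(y,w)$. It gives $D=C*D_0$, where $D_0$ is the closure of the set of modules isomorphic to some $w$. The definition of $D_0$ is symmetric in $D$ and $D'$. Hence also $D'=C*D_0$.
\end{proof}

\section{Restriction and characteristic cycles}\label{sec:micro}

\subsection{}
Let $\IC_B$ be the simple perverse sheaf of $O_B$. In the notation of \S\ref{sec:ext}, consider $R^0\xleftarrow{p}R^0\oplus R^+\xrightarrow{i}R(V)$, and put
\[
\Res=p_!i^*[-\langle\bd_1,\bd_2\rangle].
\]
The complex $\Res\IC_B$ is semisimple \cite{Lus,Bra}. Write
\[
\Res\IC_B=\bigoplus_{j,B_1,B_2}(\IC_{B_1}\boxtimes\IC_{B_2}[-j])^{\oplus a_j(B_1,B_2;B)}.
\]
Let $\cK$ be the free $\Z[v^{\pm1}]$-module with basis $[B]$, $B\in\Comp$, and with the product
\[
[B_1][B_2]=\sum_{j,B}a_j(B_1,B_2;B)\,v^j[B].
\]
It is associative, by transitivity of restriction. The \emph{degree} of an element is its degree in $v$. A term \emph{occurs} in an element if its coefficient is nonzero. All the elements we consider have nonnegative coefficients.

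The complex $\Res\IC_B$ is supported in $\overline{O_B}\cap R^0$. Hence, by \eqref{eq:ht},
\begin{equation}\label{eq:htprod}
v^j[B]\text{ occurs in }[B_1][B_2]\implies\hgt B\le\hgt B_1+\hgt B_2.
\end{equation}

The link with representation theory is the following known fact (cf.\ \cite[Theorem 2.1]{Dro}).

\begin{proposition}\label{prop:dict}
At $v=1$, the coefficient of $[B]$ in $[C_1][C_2]$ is the multiplicity of $\pi(B)$ in $\pi(C_1)\times\pi(C_2)$. In particular, $\cK$ is commutative at $v=1$. If $[C_1][C_2]$ has degree $j$ and $v^j[B]$ occurs in it, then $\pi(B)\hookrightarrow\pi(C_1)\times\pi(C_2)$.
\end{proposition}

\begin{proof}
The first assertion identifies the irreducible representations with the dual canonical basis \cite{LNT}. For the last one, pass to quiver Hecke algebras, where $\times$ becomes the convolution product (see \cite{Gur}). By \cite{VV,Rou}, these algebras are graded Morita equivalent to the Ext-algebras of the sheaves $\bigoplus_B\IC_B$. Moreover, the $a_j$ are the graded multiplicities in the convolution of two simple modules, up to an overall shift and a universal choice of the sign of $j$.

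The Ext-algebras are nonnegatively graded and semisimple in degree $0$. So the highest graded piece of a module is a semisimple submodule. Thus one of the two extreme degrees, always the same one, lies in the socle. It is the top one, because
\[
[\lambda([1,1])]\,[\lambda([2,2])]=[\lambda([1,2])]+v^{-1}[\lambda([1,1]+[2,2])]
\]
and $Z([1,2])=\soc(|\cdot|\times|\cdot|^2)$.
\end{proof}

\subsection{}
Let $m(B,C)\ge0$ be the multiplicity of $C$ in the characteristic cycle of $\IC_B$. It is positive if and only if $C$ lies in the singular support $\Sing(\IC_B)\subset\Lambda(V)$. We have $m(C,C)=1$, and $m(B,C)>0$ implies $O_C\subset\overline{O_B}$. Put
\[
\rho(C)=\sum_Bm(B,C)[B]\in\cK .
\]

Let $\Phi_f$ be the functor of vanishing cycles along $f=0$, normalized to preserve perversity. We need three of its properties. For the first two see \cite[Chapters VII--IX]{KS}, and for the third see \cite{Nak,Ric}.
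\begin{enumerate}
\item[(V1)] $\Phi_f\mathcal P$ is supported on the set of $u$ with $df_u\in\Sing(\mathcal P)$.
\item[(V2)] Suppose that $f(u)=0$, that $df_u$ lies in $C^\circ$ and in no other component, and that the graph of $df$ is transversal to $C^\circ$ there. Then $(\Phi_f\IC_B)_u$ is concentrated in degree $0$ and has dimension $m(B,C)$. The same holds for external products.
\item[(V3)] Let $\Gm$ act linearly on a vector space, and let $f$ be an invariant polynomial. On equivariant complexes, $\Phi_f$ commutes with hyperbolic restriction, that is, with $*$-restriction to the attracting subspace followed by $!$-pushforward to the fixed subspace.
\end{enumerate}

Let $(x_1,x_2)$ be a general pair in $C_1\times C_2$, viewed as a covector at a point $u\in R^0$. Choose a quadratic polynomial $g$ on $R^0$ such that $g(u)=0$, $dg_u=(x_1,x_2)$, and the graph of $dg$ is transversal to $C_1\times C_2$ at this point. By (V2),
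\begin{equation}\label{eq:coef}
\dim H^j(\Phi_g\Res\IC_B)_u=\text{the coefficient of $v^j[B]$ in }\rho(C_1)\rho(C_2).
\end{equation}
We let $\Gm$ act on $R(V)$ by scaling $V^2$, so that $R^\pm$ has weight $\pm1$.

The first two parts of the next proposition are essentially due to Droschl \cite[Theorems 2.1 and 2.2 and \S1]{Dro}.

\begin{proposition}\label{prop:top}
Let $C=C_1*C_2$ and $h=\hom(C_2,C_1)$.
\begin{enumerate}
\item\label{p:deg} The degree of $\rho(C_1)\rho(C_2)$ is at most $h$.
\item\label{p:supp} If $v^h[B]$ occurs in $\rho(C_1)\rho(C_2)$, then $m(B,C)>0$.
\item\label{p:one} Suppose that for some general pair $(x_1,x_2)$, the complement of $C^\circ$ in $E(x_1,x_2)$ is empty or has codimension at least two. Then $v^h[C]$ has coefficient $1$ in $\rho(C_1)\rho(C_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=E(x_1,x_2)$ and $d=\dim E$. On $R(V)\times(R^-)^*$ consider the perverse sheaf $\mathcal P=\IC_B\boxtimes\C[r_-]$ and the $\Gm$-invariant function
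\[
f(A,\eta)=g(A^0)+\eta(A^-),\qquad A=A^0+A^++A^-.
\]
Let $(A,\eta)$ be in the support of $\Phi_f\mathcal P$. By (V1), $A^-=0$, and the covector $(dg_{A^0},0,\eta)$ at $A$ lies in $\Sing(\IC_B)$. This covector is a triangular module with diagonal part $dg_{A^0}$. If $A^0$ is close to $u$, then transversality forces $A^0=u$, and so $(A^+,\eta)\in E$. Thus, over a neighborhood of $u$, $\Phi_f\mathcal P$ is a perverse sheaf $\cF$ on $E$, supported in $E\cap\Sing(\IC_B)$.

The attracting subspace is $R^0\oplus R^+\oplus(R^-)^*$. The hyperbolic restriction of $\mathcal P$ is $p_!i^*\IC_B[-r_-]$, which equals $\Res\IC_B[h-d]$ by \eqref{eq:dimE}. By (V3) and \eqref{eq:coef},
\[
\text{the coefficient of $v^j[B]$ in $\rho(C_1)\rho(C_2)$ is }\dim H_c^{j-h+d}(E,\cF).
\]
The compactly supported cohomology of a perverse sheaf vanishes in degrees above the dimension of its support. This proves \eqref{p:deg}. If $H^d_c(E,\cF)\ne0$, then $\cF$ has full support and $E\subset\Sing(\IC_B)$. Since the pair is general, \eqref{p:supp} follows.

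Now take $B=C$, and put $E^\circ=E\cap C^\circ$. We claim that $\cF[-d]$ is a local system of rank one on $E^\circ$. Near a point $e\in E^\circ$, $\mathcal P$ is the shifted constant sheaf on the smooth variety $O_C\times(R^-)^*$. The critical locus of $f$ on this variety contains $E^\circ$. By the Morse--Bott lemma, it is enough to show that the kernel of the Hessian at $e$ is contained in $E$.

The bundle $\cE=\cE(C_1,C_2)$ is contained in $C$. We first show that
\begin{equation}\label{eq:tangent}
\text{every triangular vector in $T_eC$ lies in }T_e\cE .
\end{equation}
For a graded map $a\colon V^2\to V^1$, the vector $[a,e]$ is tangent to $C$, and its block $V^2\to V^1$ is $ax_2-x_1a$. These blocks span a space of dimension $s-h$. So the triangular vectors in $T_eC$ form a space of dimension at most $\dim C-s+h$. This number is $\dim\cE$ by \eqref{eq:dimcE}, and \eqref{eq:tangent} follows.

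Let $(\dot A,\dot\eta)$ be in the kernel of the Hessian. Then $\dot A^-=0$, and the corresponding variation of the module $e$ is a triangular vector in $T_eC$. Its diagonal part is tangent to the graph of $dg$. By \eqref{eq:tangent} it is also tangent to $C_1\times C_2$, so it vanishes. Hence, by \eqref{eq:tangent} again, the vector lies in $E$. This proves the claim.

Under the hypothesis of \eqref{p:one}, $E^\circ$ is simply connected, and $H^j_c(E\setminus E^\circ,\cF)=0$ for $j\ge d-1$. Therefore
\[
H^d_c(E,\cF)=H_c^d(E^\circ,\cF)\simeq H_c^{2d}(E^\circ,\C)=\C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Let $C=C_1*C_2=C_1+C_2$, and let $(x_1,x_2)$ be a general pair. The representation of $Q$ underlying a point of $E(x_1,x_2)$ lies in $\overline{O_C}$, and it degenerates to $M_{C_1}\oplus M_{C_2}\in O_C$. So it lies in $O_C$, and $E(x_1,x_2)\subset C^\circ$.

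Put $h=\hom(C_2,C_1)$. By Proposition \ref{prop:top}\eqref{p:one}, $v^h[C]$ occurs in $[B_1][B_2]$ for some $B_i$ with $m(B_i,C_i)>0$. By \eqref{eq:htprod},
\[
\hgt C_1+\hgt C_2=\hgt C\le\hgt B_1+\hgt B_2.
\]
Hence $B_i=C_i$ by \eqref{eq:ht}. Now apply Proposition \ref{prop:top}\eqref{p:deg} and Proposition \ref{prop:dict}.
\end{proof}

\subsection{}
For the rest of this section $C$ is pseudorigid, of graded dimension $\bd$. Put $q=\langle\bd,\bd\rangle$. By \eqref{eq:CB}, $q=\hom(C,C)$. A generic module in $kC$ is a direct sum of $k$ generic modules in $C$.

\begin{lemma}\label{lem:power}
We have $\rho(C)^k=v^{q\binom k2}\rho(kC)$. If $m(B,C)>0$ and $m(B',C)>0$, then $[B][B']=[B'][B]$.
\end{lemma}

\begin{proof}
The test function below is modeled on \cite[Lemma 3.1]{Dro}. Take $C_1=C$ and $C_2=(k-1)C$. Then $r_+=r_-=r$, say, and
\[
\hom(C_1,C_2)=\hom(C_2,C_1)=(k-1)q=s-r .
\]
Let $(x_1,x_2)$ be a general pair. The module $x=x_1\oplus x_2$ lies in $(kC)^\circ$ and in no other component.

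The tangent space $T_x(kC)$ is $\Gm$-stable. Its weight $0$ part contains the tangent space of $C_1\times C_2$. Each of its weight $\pm1$ parts contains an $r$-dimensional space of coboundaries. Counting dimensions, we see that these inclusions are equalities.

Consequently, for a generic bilinear form $b$ on $R^+\times R^-$, the invariant function $f(A)=g(A^0)+b(A^+,A^-)$ satisfies the hypothesis of (V2) at $x$. The support of $\Phi_f\IC_B$ is $\Gm$-stable and has no point near $u$ other than $u$. So it meets $u+R^+$ at most in $u$. By (V3), $(\Phi_g\Res\IC_B)_u$ has dimension $m(B,kC)$ and is concentrated in degree $(k-1)q$. By \eqref{eq:coef},
\[
\rho(C)\rho((k-1)C)=v^{(k-1)q}\rho(kC),
\]
and the first assertion follows by induction.

For $k=2$, positivity shows that $[B][B']$ and $[B'][B]$ involve only the power $v^q$. They agree at $v=1$, so they are equal.
\end{proof}

For $D\in\Comp$ put
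\[
H_k(D)=q\binom k2+k\hom(D,C).
\]
Since $\hom(D,kC)=k\hom(D,C)$, Lemma \ref{lem:power} and Proposition \ref{prop:top} give
\begin{equation}\label{eq:bound}
\begin{gathered}
\deg\rho(C)^k\rho(D)\le H_k(D),\\
v^{H_k(D)}[B]\text{ occurs in }\rho(C)^k\rho(D)\implies m(B,kC*D)>0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:span}
If $k>\dim\Ext^1_Q(M_C,M_D)$, then $v^{H_k(D)}[kC*D]$ has coefficient $1$ in $\rho(C)^k\rho(D)$.
\end{lemma}

\begin{proof}
We check the hypothesis of Proposition \ref{prop:top}\eqref{p:one} for the pair $(kC,D)$. Let $L$ be the fiber of $C^\circ$ over a fixed point of $O_C$. Fix $y\in D$ such that $(x_1\oplus\dots\oplus x_k,y)$ is a general pair for generic $x_1,\dots,x_k\in L$.

Over a dense open subset of $L$, the spaces $E(x,y)$ form a vector bundle $\cY$. Taking the class of the underlying extension of representations of $Q$ defines a map
\[
\gamma\colon\cY\to\Ext^1_Q(M_C,M_D).
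\]
Let $K$ be the linear span of its image.

For each hyperplane of $K$, the inverse image under $\gamma$ is a proper closed subset of the irreducible variety $\cY$. So the tuples in $\cY^k$ whose images fail to span $K$ form a set of codimension at least $k-(\dim K-1)\ge2$. For generic $x_1,\dots,x_k$, this set meets the fiber
\[
\prod_iE(x_i,y)=E(x_1\oplus\dots\oplus x_k,y)
\]
in codimension at least two.

Two $k$-tuples that span $K$ differ by an element of $\GL_k$, which acts on $M_C^{\oplus k}$. The corresponding extensions are therefore isomorphic as representations of $Q$. Since the pair is general, they all lie in $(kC*D)^\circ$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove the first part under a weaker hypothesis.

\begin{proposition}\label{prop:main}
Suppose that $C$ is pseudorigid and that $D\mapsto C*D$ is injective. Then for every $D$, the element $[C][D]$ has degree $\hom(D,C)$, and $v^{\hom(D,C)}[C*D]$ occurs in it.
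\end{proposition}

\begin{proof}
We first treat a large power of $C$. We claim that if $k$ is large in terms of $C$ and the graded dimension of $D$, then
\begin{equation}\label{eq:large}
v^{H_k(D)}[kC*D]\text{ occurs in }[C]^k[D].
\end{equation}
We fix the graded dimension and argue by induction on $\hgt D$.

By Lemma \ref{lem:span}, there is exactly one tuple $(B_1,\dots,B_k,B)$, with $m(B_i,C)>0$ and $m(B,D)>0$, such that $v^{H_k(D)}[kC*D]$ occurs in $[B_1]\cdots[B_k][B]$. The $[B_i]$ commute by Lemma \ref{lem:power}. So uniqueness forces $B_1=\dots=B_k$.

The representation $M_{kC*D}$ surjects onto $M_C^{\oplus k}$. Together with \eqref{eq:htprod} and \eqref{eq:ht}, this gives
\[
k\hgt C\le\hgt(kC*D)\le k\hgt B_1+\hgt B\le k\hgt B_1+\hgt D .
\]
For $k>\hgt D$ we get $\hgt B_1\ge\hgt C$, and hence $B_1=C$.

Suppose that $B\ne D$. Then $\hgt B<\hgt D$, so \eqref{eq:large} holds for $B$. Thus both $v^{H_k(D)}[kC*D]$ and $v^{H_k(B)}[kC*B]$ occur in $[C]^k[B]$. Hence both occur in $\rho(C)^k\rho(D)$ and in $\rho(C)^k\rho(B)$. By \eqref{eq:bound}, $H_k(B)=H_k(D)$, and
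\[
m(kC*B,kC*D)>0,\qquad m(kC*D,kC*B)>0.
\]
By \eqref{eq:ht}, $kC*B=kC*D$. By \eqref{eq:assoc} and injectivity, $B=D$. This contradiction proves \eqref{eq:large}.

We now descend to $k=1$. Put $D'=C*D$ and $h=\hom(D,C)$. Apply $\Hom(\cdot,x')$, for a generic $x'\in C$, to a generic extension $0\to y\to e\to x\to0$ with $x\in C$ and $y\in D$. Since $\Ext^1(x,x')=0$, we get $\hom(D',C)=q+h$. Hence
\[
H_k(D)=h+H_{k-1}(D').
\]
Also, $kC*D=(k-1)C*D'$ by \eqref{eq:assoc}.

Let $k$ be large. By \eqref{eq:large}, there is a term $v^l[B]$ of $[C][D]$ such that
\[
v^{H_k(D)-l}[kC*D]\text{ occurs in }[C]^{k-1}[B].
\]
By \eqref{eq:bound} and \eqref{eq:large}, the element $[C]^{k-1}[B]$ has degree exactly $H_{k-1}(B)$. So $H_k(D)-l\le H_{k-1}(B)$. The opposite inequality holds because $[C]^k[D]$ has degree at most $H_k(D)$. Therefore
\[
h-l=H_{k-1}(B)-H_{k-1}(D')=(k-1)\bigl(\hom(B,C)-\hom(D',C)\bigr).
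\]
The left-hand side is bounded independently of $k$. So for large $k$ we must have $l=h$.

By Proposition \ref{prop:top}\eqref{p:supp}, $m(B,D')>0$. The term $v^{H_{k-1}(D')}[(k-1)C*D']$ occurs in $[C]^{k-1}[B]$. By \eqref{eq:large} it also occurs in $[C]^{k-1}[D']$. By Lemma \ref{lem:span}, its coefficient in $\rho(C)^{k-1}\rho(D')$ is $1$. Hence $B=D'$.

Thus $v^h[C*D]$ occurs in $[C][D]$. By Proposition \ref{prop:top}\eqref{p:deg}, no higher power of $v$ does.
\end{proof}

Let $C$ be tame. By Propositions \ref{prop:cancel}, \ref{prop:main} and \ref{prop:dict},
\[
\pi(C*D)\hookrightarrow\pi(C)\times\pi(D)\quad\text{for every }D.
\]
The duality $C\mapsto C^\vee$ preserves tameness, so the other embedding follows from \cite[Remark 5.7]{LM}. This proves the first part of Theorem \ref{thm:main}.

The second part follows from \cite[Theorem 1]{Dro} and the next proposition. The proposition also shows that \eqref{eq:conj} implies \eqref{eq:GSR}.

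\begin{proposition}
If $C$ is good and $\pi(C)$ is $\square$-irreducible, then $C$ is rigid.
\end{proposition}

\begin{proof}
Choose a projective module $P$ that surjects onto every module in $C$, and let $C_P$ be its component. Being a quotient of $P$ is an open condition, since it only bounds the cosocle.

Let $B\ne C_P$ be a component whose generic module $x$ is a quotient of $P$. The kernel of $P\to x$ has a simple quotient $S_i$. So some extension of $x$ by $S_i$ is a quotient of $P$. This extension lies in $B*S_i$, where $S_i$ also denotes its own component. Hence the generic module of $B*S_i$ is a quotient of $P$. Starting from $C$ and repeating this step, we obtain
\[
C_P=(\cdots(C*S_{i_1})*\cdots)*S_{i_r}.
\]

The $S_i$ are good, so $\pi(C_P)\hookrightarrow\pi(C)\times\pi(S_{i_1})\times\dots\times\pi(S_{i_r})$. Passing to a suitable irreducible subquotient of the product of the last $r$ factors, we find $D\in\Comp$ with $\pi(C_P)\hookrightarrow\pi(C)\times\pi(D)$. The socle of this product is irreducible \cite{KKKO}, \cite[Theorem 4.1.B]{LM}. Since $C$ is good, it follows that $C_P=C*D$.

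Hence, for a fixed generic $y\in D$ and for generic $x\in C$, there is an exact sequence $0\to y\to P\to x\to0$. The algebra $\Pi$ is self-injective, so $P$ is injective. By Schanuel's lemma and the Krull--Schmidt theorem, the isomorphism class of $x$ depends only on $y$. So $C$ has a dense orbit.
\end{proof}

\begin{remark}
By \cite[Theorem 2.1]{Dro}, the degree of $[C_1][C_2]$ is the order of the pole of the standard intertwining operator $\pi(C_2)\times\pi(C_1)\to\pi(C_1)\times\pi(C_2)$. So our proofs also give the conjectural formula $\hom(C_2,C_1)$ for this order \cite[Conjecture 1.3]{Dro}, when $C_1$ is tame or $C_1*C_2=C_1+C_2$.
\end{remark}

\section{Odds and ends}\label{sec:odds}

Two gaps separate Theorem \ref{thm:main} from \eqref{eq:conj}. First, we do not know whether every pseudorigid component is tame, or at least cancellable. By Proposition \ref{prop:main}, two-sided cancellation would suffice to make it good. Second, the argument of \S\ref{sec:proof} does not apply to components that are not pseudorigid, such as \cite[Example 2.4]{LM}, because $kC$ is then not a direct sum of copies of $C$. For arbitrary pairs, the proof of Proposition \ref{prop:top} gives a rank one local system on $E^\circ$, and we do not know whether it is always trivial.

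Finally, \cite[Conjecture 9.2]{LM} predicts the following. If at most one of $C_1,\dots,C_k$ is non-rigid, then $\pi(B)$ is a subquotient of $\pi(C_1)\times\dots\times\pi(C_k)$ if and only if $B\supset C_1\oplus\dots\oplus C_k$. This fails for $n=5$.

\begin{example}
Put $\m'=[4,5]+[2,4]+[1,2]$ and
\[
C_1=\lambda(\m'+[3,3]),\qquad C_2=\lambda([3,3]),\qquad C_3=\lambda(\m').
\]
Then $C_1$ is Leclerc's component, while $C_2$ and $C_3$ are rigid.

Let $P$ be the sum of the indecomposable projective modules at the vertices $2$ and $4$, and let $C_P$ be its component. By \cite{Lec} (see \cite[Example 3.3]{LM}), $\pi(C_P)$ is a subquotient of $\pi(C_1)\times\pi(C_1)$. Since $C_1=C_2+C_3$, the representation $\pi(C_1)$ is a subquotient of $\pi(C_2)\times\pi(C_3)$. Hence $\pi(C_P)$ is a subquotient of $\pi(C_1)\times\pi(C_2)\times\pi(C_3)$.

Let $x_i\in C_i$ be generic, and put $w=x_2\oplus x_3$. For $i=2$ (resp., $i=3$), the maps $\cT_{x_1;x_i}$ and $\cT_{x_i;x_1}$ have targets of dimension $1$ (resp., $3$). Restricted to the identity maps of the common segments, they are triangular matrices whose diagonal entries are, up to sign, coordinates of $x_1$ or $x_i$. So they are onto, and $\Ext^1(x_1,w)=0$.

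Consider the modules isomorphic to some $x'\oplus w'$, where $x'$ lies in $C_1$ and in no other component, $w'$ has the graded dimension of $w$, and $\Ext^1(x',w')=0$. By \cite[Theorem 1.3]{CBS}, they form an open subset of the nilpotent variety. This subset contains $x_1\oplus w$. It does not contain $P$, because $C_1$ contains no projective module. Hence $x_1\oplus w\notin C_P$, and so $C_P\not\supset C_1\oplus C_2\oplus C_3$.
\end{example}

\end{document}
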